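# The pillowcase limit shape from an orthogonal Cauchy matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ríos-Zertuche showed that random partitions with the Eskin–Okounkov pillowcase weights have the same limit shape as uniform partitions, and that the two components of their 2-quotient are close. We give one elementary proof of both statements, with an explicit exponential bound. Up to a polynomial factor, the weights are bounded by the squared minors of an orthogonal matrix. The Cauchy–Schwarz inequality then reduces the problem to independent coin tosses. We also give a short proof of his formula for the characters of near-involutions, and we prove a corrected version of his statement that Wick's formula fails.

## 1. Results and earlier work

### Notation

For partitions $\lambda,\rho$ of $n$, let $\mathbf f_\rho(\lambda)=|C_\rho|\,\chi^\lambda(\rho)/\dim\lambda$ be the central character of the symmetric group. For $n=2m$, the *pillowcase weight* is
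$$
w(\lambda)=\Big(\frac{\dim\lambda}{n!}\Big)^2\,\mathbf f_{(2^m)}(\lambda)^4 .
$$
Throughout, $n$ is even. Put $Z_n=\sum_{|\lambda|=n}w(\lambda)$ and $Z(q)=\sum_nZ_nq^n$. We consider the probability measures
$$
\mathbb P_n(\lambda)=\frac{w(\lambda)}{Z_n}\quad(|\lambda|=n),\qquad
\mathbb P_q(\lambda)=\frac{q^{|\lambda|}w(\lambda)}{Z(q)}\quad(q=e^{-h},\ h>0).
$$

Choose an even number $N=2r\ge|\lambda|$. The *beads* of $\lambda$ are the integers $l_i=\lambda_i+N-i$ for $1\le i\le N$. The *content* of a cell is its column index minus its row index. Adding a cell of content $j$ moves a bead from $N+j-1$ to $N+j$.

The partition $\lambda$ is *balanced* if exactly $r$ beads are even, or equivalently if it can be built from $\varnothing$ by adding dominoes. Its even and odd beads are then $2x_i$ and $2y_i+1$, where
$$
x_i=\alpha_i+r-i,\qquad y_i=\beta_i+r-i\qquad(1\le i\le r).
$$
The pair of partitions $(\alpha,\beta)$ is the *2-quotient* of $\lambda$. It is independent of $N$, determines $\lambda$, and satisfies $|\alpha|+|\beta|=|\lambda|/2$. We shall see that $w$ vanishes on unbalanced partitions.

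Let $d_\gamma(j)$ be the number of cells of content $j$ in a partition $\gamma$, and extend $d_\gamma$ to $\mathbb R$ by linear interpolation. This function is 1-Lipschitz and has integral $|\gamma|$. In the coordinates $u=x-y$, $v=x+y$, the boundary of the diagram is $v=|u|+2d_\gamma(u)$.

For balanced $\lambda$ of size $n$, set $s=\sqrt n/2$ and define the rescaled profiles
$$
D_\lambda(u)=\frac{d_\lambda(2su)}{2s},\qquad D_\alpha(u)=\frac{d_\alpha(su)}s,\qquad D_\beta(u)=\frac{d_\beta(su)}s .
$$
Finally, put
$$
c=\frac\pi{\sqrt6},\qquad \omega(u)=\frac1c\log\big(1+e^{-c|u|}\big).
$$
Then $\int\omega=1$. The curve $v=|u|+2\omega(u)$ is $e^{-cx}+e^{-cy}=1$, the limit shape of uniform partitions [V]. The letter $C$ denotes absolute constants that may change from line to line.

### Statements

**Theorem 1.**

**(a) Limit shape.** For all even $n\ge2$ and all $0<\varepsilon\le1$,
$$
\mathbb P_n\Big(\max_{\gamma\in\{\lambda,\alpha,\beta\}}\|D_\gamma-\omega\|_\infty>\varepsilon\Big)\le Cn^2e^{-\varepsilon^2\sqrt n/64}.
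$$

**(b) Concentration of the 2-quotient.** Let $\|f\|_*^2=\iint\big(\frac{f(u)-f(v)}{u-v}\big)^2du\,dv$. For every $\varepsilon>0$ there is $K>0$ such that
$$
\mathbb P_n\big(\|D_\alpha-D_\beta\|_*>\varepsilon\big)=O(e^{-K\sqrt n}).
$$

**(c) Moments.** For $k\ge1$, let $\omega_k=k\int u^{k-1}\omega(u)\,du$ and
$$
\mathbf p_k(\lambda)=(1-2^{-k})\zeta(-k)+\sum_i\big[(\lambda_i-i+\tfrac12)^k-(-i+\tfrac12)^k\big].
$$
For any finite sequence $(k_i)$ of positive integers,
$$
\lim_{n\to\infty}\mathbb E_n\prod_i n^{-(k_i+1)/2}\,\mathbf p_{k_i}
=\lim_{h\to0}\mathbb E_q\prod_i(2h/c)^{k_i+1}\,\mathbf p_{k_i}
=\prod_i\omega_{k_i}.
$$

For the second theorem, write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The shifted Schur function [OO] is
$$
s^*_a(\alpha)=\frac{\det\big[x_i(x_i-1)\cdots(x_i-x_j'+1)\big]}{\Delta(x)},\qquad x'_j=a_j+r-j.
$$
For balanced $\mu$, let $\sigma_\mu=(-1)^{o/2}$, where $o$ is the number of odd parts of $\mu$.

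**Theorem 2.** Let $\lambda$ be balanced, with $|\lambda|=2m=|\nu|+2k$ and $k\ge0$. Then
$$
\frac{\chi^\lambda(\nu,2^k)}{\chi^\lambda(2^m)}=\frac{k!}{m!}\sum_\mu\sigma_\mu\,\chi^\mu(\nu)\,s_a^*(\alpha)\,s_b^*(\beta).
$$
The sum is over balanced $\mu\subseteq\lambda$ of size $|\nu|$, and $(a,b)$ is the 2-quotient of $\mu$.

Consequently, if $\nu$ has no part 2, then $\mathbf g_\nu=\mathbf f_{(\nu,2^k)}/\mathbf f_{(2^m)}$ equals the same sum times $2^{|\nu|/2}/\mathfrak z(\nu)$, where $\mathfrak z(\nu)=|\nu|!/|C_\nu|$.

### What was known

The limit shape, part (b), the $\mathbb P_q$ statement in (c), and Theorem 2 are due to Ríos-Zertuche [R1, R2]. His is the only earlier proof of the limit shape that I know. It starts from the theta-function formula for multipoint functions, which Eskin and Okounkov [EO] obtained using a vertex operator and the boson–fermion correspondence. It then uses modular transformations, asymptotics of contour integrals, and the moment problem. Part (b) is proved there by a separate variational argument with hook integrals.

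His proof of Theorem 2 combines the Murnaghan–Nakayama rule, a count of skew domino tableaux, and the dimension formula of [OO]. Engel [E] uses the same route for $t$-quotients.

### What is new

The main new step is the comparison with independent variables in Lemma 4. It replaces both the theta-function analysis and the variational argument. It also gives the explicit bound in (a) at each fixed size, whereas the earlier limit-shape argument computes moments under $\mathbb P_q$.

We use no result of [R1, R2, EO] without proof. The outside inputs are Frobenius's classical formulas, the Cauchy and Cauchy–Binet determinant identities, the exponential formula, and the standard coefficient asymptotics of $\prod(1-z^i)^{-1/2}$.

Several ingredients have precedents. Formulas (3) and (5) below, and the idea of the proof of (5), are in [EO]. That paper also observes that its truncated vertex operator is a multiple of a unitary operator, and uses this to justify the convergence of a trace. Lemma 3 is a finite-dimensional relative of that observation. It is known that Cauchy matrices with interlacing nodes can be rescaled to be orthogonal; see [FFLS, §2]. Describing uniform partitions by independent variables is a standard device [F, V].

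The thesis [R1] also contains a quasimodularity result, a pointwise estimate for $w$ used to prove (b), and applications to volumes. We neither need nor reprove these. Its claim about the central limit theorem is treated in Section 6.

## 2. The characters and the weight as determinants

**Proof of Theorem 2.** We adapt a coefficient extraction used for dimensions in [OO]. Let $l'_1>\dots>l'_N$ be the beads of $\mu$, and put $A_\mu=\det[z_i^{l'_j}]$. Frobenius's character formula [M, I.7] states that
$$
A_\varnothing\prod_j(z_1^{\rho_j}+\dots+z_N^{\rho_j})=\sum_{|\mu|=|\rho|}\chi^\mu(\rho)A_\mu .
$$
Take $\rho=\nu$, multiply by $\exp(\sum z_i^2)$, and extract the coefficient of $\prod z_i^{l_i}$. This gives
$$
\frac{\chi^\lambda(\nu,2^k)}{k!}=\sum_{|\mu|=|\nu|}\chi^\mu(\nu)\det\Big[\frac1{((l_i-l'_j)/2)!}\Big],\tag{1}
$$
where $1/t!$ means $0$ unless $t$ is a nonnegative integer.

The determinant vanishes unless $l_i\ge l_i'$ for all $i$, that is, unless $\mu\subseteq\lambda$. It also vanishes unless $\lambda$ and $\mu$ have equally many even beads. Formula (1) holds for every $\lambda$, so the case $\nu=\varnothing$ shows that $w(\lambda)=0$ when $\lambda$ is unbalanced.

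Now let $\lambda$ and $\mu$ be balanced. Sort the rows and columns so that even beads come first, keeping the order within each parity. The matrix becomes block diagonal, with blocks $[1/(x_i-x_j')!]$ and $[1/(y_i-y_j')!]$.

To find the sign, note that adding a domino moves a bead from some $l$ to $l+2$. If $l+1$ is vacant, neither the sorting permutation nor the number of odd parts changes. Otherwise the permutation changes by a transposition, and two equal parts each grow by one, so $\sigma$ changes sign. The total sign is therefore $\sigma_\lambda\sigma_\mu$.

Put $F(x)=\Delta(x)/\prod x_i!$. By the definition of $s^*$, the two blocks have determinants $F(x)s_a^*(\alpha)$ and $F(y)s_b^*(\beta)$. Hence
$$
\frac{\chi^\lambda(\nu,2^k)}{k!}=\sigma_\lambda F(x)F(y)\sum_\mu\sigma_\mu\chi^\mu(\nu)s_a^*(\alpha)s_b^*(\beta).\tag{2}
$$
Divide by the case $\nu=\varnothing$, in which the sum is 1. The formula for $\mathbf g_\nu$ follows from $\mathfrak z(\nu,2^k)=\mathfrak z(\nu)2^kk!$. ∎

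For a positive integer $j$, let $[j]=j$ if $j$ is odd and $[j]=1/j$ if $j$ is even. Put
$$
\kappa(l)=[1][2]\cdots[l]=\frac{l!}{\big(2^{\lfloor l/2\rfloor}\lfloor l/2\rfloor!\big)^2}.
$$
Formula (2) and Frobenius's dimension formula $\dim\lambda/n!=F(l)$ give
$$
\sqrt{w(\lambda)}=\frac{n!}{\dim\lambda}\Big(\frac{\chi^\lambda(2^m)}{2^mm!}\Big)^2=\frac{F(x)^2F(y)^2}{4^mF(l)}.
$$
Let $\xi$ run over the even beads of $\lambda$ and $\eta$ over the odd ones. Cauchy's determinant gives
$$
\Big|\det\Big[\frac1{\eta-\xi}\Big]\Big|=\frac{\Delta(2x)\Delta(2y)}{\prod|\eta-\xi|}=4^{r(r-1)}\frac{\Delta(x)^2\Delta(y)^2}{\Delta(l)}.
$$
Since $\sum(x_i+y_i)=m+r(r-1)$, we obtain
$$
w(\lambda)=\det\Big[\frac1{\eta-\xi}\Big]^2\,\prod_{i=1}^N\kappa(l_i)^2.\tag{3}
$$

## 3. A doubly stochastic bound

**Lemma 3.** For each even $n\ge2$ there is a doubly stochastic matrix $M$, indexed by the partitions in the $n\times n$ square, such that
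$$
w(\lambda)\le Cn^{1/4}M(\alpha,\beta)
$$
for every balanced partition $\lambda$ of $n$.

**Proof.** Take $r=n$ and $N=2n$. Let $\xi$ and $\eta$ now run over *all* even and odd elements of $\{0,\dots,2N-1\}$. For $l$ in this set, put
$$
W_l=\prod_{l'\ne l}\big[\,|l-l'|\,\big]=\kappa(l)\,\kappa(2N-1-l).
$$
We claim that the $N\times N$ matrix
$$
U_{\xi\eta}=\frac{\sqrt{W_\xi W_\eta}}{\eta-\xi}
$$
is orthogonal. By partial fractions,
$$
\Phi(z):=\frac{\prod_\eta(z-\eta)}{\prod_\xi(z-\xi)}=1-\sum_\xi\frac{W_\xi}{z-\xi}.
$$
Each residue is negative because an odd number of sites lie above $\xi$. For $\eta\ne\eta'$ it follows that
$$
\sum_\xi\frac{W_\xi}{(\eta-\xi)(\eta'-\xi)}=\frac{\Phi(\eta)-\Phi(\eta')}{\eta-\eta'}=0,
\qquad
\sum_\xi\frac{W_\xi}{(\eta-\xi)^2}=|\Phi'(\eta)|=\frac1{W_\eta}.
$$
This proves the claim.

Partitions in the $n\times n$ square correspond to the $r$-element sets of rows $\{2x_i\}$, and likewise to the $r$-element sets of columns $\{2y_i+1\}$. Let $M(\alpha,\beta)$ be the square of the corresponding minor of $U$. By Cauchy–Binet, $M$ is doubly stochastic. By (3),
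$$
w(\lambda)=T(\lambda)M(\alpha,\beta),\qquad T(\lambda)=\prod_{i=1}^N\frac{\kappa(l_i)}{\kappa(2N-1-l_i)}.
$$

It remains to bound $T$. Adding a cell of content $j$ multiplies $T$ by $[N+j][N-j]=(N^2-j^2)^{\pm1}$, where the sign alternates with $j$. The two cells of a domino in $\lambda$ have consecutive contents of absolute value less than $n$. Their values of $N^2-j^2$ exceed $3n^2$ and differ by less than $2n$. Thus each domino multiplies $T$ by at most $1+1/n$, and $T(\lambda)\le2T(\varnothing)$.

Grouping factors in $2\times2$ blocks gives
$$
T(\varnothing)=\prod_{l=0}^{N-1}\frac{\kappa(l)}{\kappa(N+l)}=\prod_{i,j=1}^N[i+j-1]^{-1}
=\prod_{i,j=1}^r\Big(1+\frac1{4(i+j-1)^2-1}\Big).
$$
Each value $k=i+j-1$ occurs at most $k$ times. Therefore
$$
\log T(\varnothing)\le\sum_{k=1}^{N-1}\frac k{4k^2-1}\le\frac14\log n+C.\qquad∎
$$

## 4. The normalizing constant

Frobenius's counting formula states that
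$$
\sum_{|\lambda|=n}\Big(\frac{\dim\lambda}{n!}\Big)^2\prod_{i=1}^4\mathbf f_{\rho^i}(\lambda)
=\frac1{n!}\,\#\{(\tau_1,\dots,\tau_4):\tau_i\in C_{\rho^i},\ \tau_1\tau_2\tau_3\tau_4=1\}.\tag{4}
$$
So $Z(q)$ is the exponential generating function of the actions of
$$
\Gamma=\langle\tau_1,\dots,\tau_4\mid\tau_i^2=\tau_1\tau_2\tau_3\tau_4=1\rangle
$$
on finite sets in which no $\tau_i$ has a fixed point.

This is the standard presentation of the group of maps $z\mapsto v\pm z$ of $\mathbb Z^2$. Here $\tau_i(z)=v_i-z$, where $v_1,\dots,v_4$ are the vertices of the unit square in cyclic order. Every element that is not a translation is conjugate to some $\tau_i$. The permitted stabilizers are therefore exactly the finite-index lattices of translations.

By the exponential formula, a permitted subgroup of index $k$ in $\Gamma$ contributes $q^k/k$ to $\log Z$. There are $\sum_{i\mid d}i$ lattices of index $d$ in $\mathbb Z^2$, and each has index $2d$ in $\Gamma$. Hence
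$$
\log Z(q)=\sum_{i,j\ge1}\frac{q^{2ij}}{2j},\qquad Z(q)=\prod_{i\ge1}(1-q^{2i})^{-1/2}.\tag{5}
$$

By Meinardus's theorem [A, Theorem 6.2], the coefficient of $z^m$ in $\prod(1-z^i)^{-1/2}$ is asymptotic to a positive constant times $m^{-7/8}e^{\pi\sqrt{m/3}}$. All the coefficients are positive, so for every even $n\ge2$,
$$
Z_n\ge C^{-1}n^{-7/8}e^{c\sqrt n}.\tag{6}
$$

Formula (5) also shows that the $k$th cumulant of $|\lambda|$ under $\mathbb P_q$ is
$$
\sum_{i,j\ge1}\frac{(2ij)^ke^{-2hij}}{2j}\sim\frac{k!\,c^2}{4h^{k+1}}\qquad(h\to0).\tag{7}
$$
Indeed, the Riemann sums $2hj\sum_i(2hij)^ke^{-2hij}$ are bounded uniformly in $h$ and $j$, and they tend to $k!$ for each $j$. Summing them against $1/(4j^2)$ gives (7) by dominated convergence.

## 5. Proof of Theorem 1

### Comparison with independent variables

Encode a partition $\gamma$, with conjugate $\gamma'$, by its modified Frobenius coordinates:
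$$
S(\gamma)=\{\gamma_i-i+\tfrac12,\ -(\gamma_i'-i+\tfrac12)\ :\ \gamma_i\ge i\}.
$$
This set determines $\gamma$, and $\sum_{x\in S(\gamma)}|x|=|\gamma|$.

Recall that $s=\sqrt n/2$. Let $\mathbb Q$ be the law of a random set $S\subset\mathbb Z+\frac12$ that contains each $x$ independently with probability $1/(1+e^{c|x|/s})$.

**Lemma 4.** For every event $\mathcal A$ concerning $S$,
$$
\mathbb P_n\big(S(\alpha)\in\mathcal A\ \text{ or }\ S(\beta)\in\mathcal A\big)\le Cn^{9/8}\,\mathbb Q(\mathcal A)^{1/2}.
$$

**Proof.** Put $Q_\gamma=\mathbb Q(S=S(\gamma))$. Then $Q_\gamma=e^{-c|\gamma|/s}/\Xi$, where $\Xi=\prod_x(1+e^{-c|x|/s})$. The midpoint sum of a convex function is at most its integral, so
$$
\log\Xi\le2\int_0^\infty\log(1+e^{-cx/s})\,dx=cs.
$$
If $|\alpha|+|\beta|=n/2=2s^2$, it follows that $\sqrt{Q_\alpha Q_\beta}\ge e^{-2cs}=e^{-c\sqrt n}$. Lemma 3 and (6) now give
$$
\mathbb P_n(\lambda)\le Cn^{9/8}M(\alpha,\beta)\sqrt{Q_\alpha Q_\beta}.
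$$
Sum over the pairs with $S(\alpha)\in\mathcal A$, and drop the constraint on their total size. By Cauchy–Schwarz,
$$
\sum_{S(\alpha)\in\mathcal A,\ \beta}M(\alpha,\beta)\sqrt{Q_\alpha Q_\beta}
\le\Big(\sum_{S(\alpha)\in\mathcal A,\ \beta}M(\alpha,\beta)Q_\alpha\Big)^{1/2}\Big(\sum_{\alpha,\beta}M(\alpha,\beta)Q_\beta\Big)^{1/2}.
$$
Since $M$ is doubly stochastic, the right side is at most $\mathbb Q(\mathcal A)^{1/2}$. The same argument applies to $\beta$. ∎

### Proof of (a)

For an integer $j\ge0$, let $X_j$ count the points of $S$ above $j$. For $j<0$, let it count the points below $j$. When $S=S(\gamma)$, we have $X_j=d_\gamma(j)$.

Under $\mathbb Q$, the variable $X_j$ is a sum of independent Bernoulli variables. Its mean is the midpoint sum for
$$
\int_{|j|}^\infty\frac{dx}{1+e^{cx/s}}=s\,\omega(j/s).
$$
The integrand is decreasing, convex and at most $1/2$. Thus
$$
s\,\omega(j/s)-1\le\mathbb EX_j\le s\,\omega(j/s)\le s.
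$$
For $|\theta|\le1$, independence gives
$$
\mathbb E\,e^{\theta(X_j-\mathbb EX_j)}\le\exp\big((e^\theta-1-\theta)\mathbb EX_j\big)\le e^{s\theta^2}.
$$
Markov's inequality with $\theta=\pm\varepsilon/4$ yields
$$
\mathbb Q\big(|X_j-\mathbb EX_j|>\varepsilon s/2\big)\le2e^{-\varepsilon^2s/16}.
$$

Take the union over $|j|\le n$ and apply Lemma 4. Outside an event of $\mathbb P_n$-probability at most $Cn^2e^{-\varepsilon^2\sqrt n/64}$, we have
$$
|D_\gamma(j/s)-\omega(j/s)|\le\varepsilon/2+1/s\tag{8}
$$
for $\gamma=\alpha,\beta$ and $|j|\le n$. For $|j|>n$, (8) holds automatically, since $D_\gamma(j/s)=0$ and $\omega(j/s)\le e^{-4cs}\le1/s$.

The number $d_\lambda(j)$ equals the number of beads at or above $N+j$, minus the same number for $\varnothing$. Counting even and odd beads separately gives
$$
d_\lambda(2j)=d_\alpha(j)+d_\beta(j).\tag{9}
$$
So $D_\lambda=(D_\alpha+D_\beta)/2$ at the points $j/s$, and (8) holds for $\gamma=\lambda$ too.

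Each $D_\gamma-\omega$ is 2-Lipschitz, so (8) implies $\|D_\gamma-\omega\|_\infty\le\varepsilon/2+2/s$. This proves (a) when $\varepsilon\ge8/\sqrt n$. For smaller $\varepsilon$, the asserted bound exceeds 1 once $C\ge1$. ∎

### Proof of (b)

The function $f=D_\alpha-D_\beta$ is 2-Lipschitz. By symmetry, $\|f\|_*^2$ is at most twice the integral over the region $|f(v)|\le|f(u)|$. Hence
$$
\|f\|_*^2\le8\iint\min\Big(1,\frac{f(u)^2}{(u-v)^2}\Big)dv\,du=32\|f\|_1.
$$
Suppose that $D_\alpha$ and $D_\beta$ are uniformly within $\delta$ of $\omega$. They are nonnegative and $\int(D_\alpha+D_\beta)=2=2\int\omega$. Therefore
$$
\|f\|_1\le\sum_{\gamma=\alpha,\beta}\int|\omega-D_\gamma|
=2\sum_{\gamma=\alpha,\beta}\int(\omega-D_\gamma)_+\le4\int\min(\delta,\omega).
$$
The last integral tends to 0 with $\delta$. Choose $\delta\le1$ so that $128\int\min(\delta,\omega)\le\varepsilon^2$, and apply (a) with $\delta$ in place of $\varepsilon$. ∎

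### Proof of (c)

Telescoping along the rows gives
$$
\mathbf p_k(\lambda)-\mathbf p_k(\varnothing)=\sum_jd_\lambda(j)\big[(j+\tfrac12)^k-(j-\tfrac12)^k\big]
=n^{(k+1)/2}\,k\int u^{k-1}\widetilde D(u)\,du,
$$
where $\widetilde D(u)$ is the value of $D_\lambda$ at the point of $n^{-1/2}\mathbb Z$ nearest to $u$.

The $\mathbb Q$-probability that $S$ has a point with $|x|>s\log^2n$ is at most $Cse^{-c\log^2n}$. Apply Lemma 4 to this event, use (9), and apply (a) with $\varepsilon=n^{-1/8}$. Outside an event whose probability decays faster than every power of $n$, we get
$$
\|\widetilde D-\omega\|_\infty\le2n^{-1/8},\qquad \widetilde D(u)=0\ \text{ for }|u|>\log^2n+2.
$$
Under these two conditions, $n^{-(k+1)/2}\mathbf p_k\to\omega_k$ uniformly. On the exceptional event, $|\mathbf p_k|$ is bounded by a polynomial in $n$. So $n^{-(k+1)/2}\mathbf p_k\to\omega_k$ in $L^p$ for every $p<\infty$, which gives the limit under $\mathbb P_n$.

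By (7), $(2h/c)^2|\lambda|\to1$ under $\mathbb P_q$ in $L^p$ for every $p<\infty$. Conditionally on $|\lambda|=n$, the measure $\mathbb P_q$ is $\mathbb P_n$. Averaging over $n$ gives the limit under $\mathbb P_q$. ∎

This completes the proof of Theorem 1.

*Remark.* In [R1, R2] the $\mathbb P_q$ asymptotics are stated with an error $O(h)$. This rate follows from (c) if one also invokes [EO, Theorem 3]. By that theorem the averages $\mathbb E_q\prod\mathbf p_{k_i}$ are quasimodular forms, and hence polynomials in $1/h$ up to exponentially small terms.

## 6. The failure of Wick's formula

The thesis argues against a full central limit theorem by reporting, from computations, two centered statistics whose fourth moment is asymptotic to 11 times the squared variance. Wick's formula would require the factor 3.

One statistic is $\mathbf p_1=|\lambda|-\frac1{24}$, after centering [R1, §3.1]. For it the claim is incorrect. By (7), the standardized cumulants of $|\lambda|$ of order at least 3 tend to zero, so $|\lambda|$ is asymptotically normal.

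The other is the twisted power sum $\overline{\mathbf p}_1=2(|\beta|-|\alpha|)$ [R1, §1.3.8]. For it the claim is correct, and the count in Section 4 proves it.

**Proposition 5.** Let $G=|\beta|-|\alpha|$. Then $\mathbb E_qG=0$, and as $h\to0$,
$$
\mathbb E_qG^2\sim\frac{\pi^2}{64h^2},\qquad \mathbb E_qG^4\sim11\,(\mathbb E_qG^2)^2.
$$

**Proof.** Since $s^*_{(1)}(\alpha)=|\alpha|$, Theorem 2 gives $G=\mathbf g_{(1,1)}$. Both partitions of 2 are balanced, so by (1), $\mathbf f_{(1,1,2,\dots,2)}$ vanishes on unbalanced partitions. Let $1\le k\le4$. By (4), $Z(q)\,\mathbb E_qG^k$ is the exponential generating function of the $\Gamma$-actions in which $\tau_1,\dots,\tau_k$ have exactly two fixed points each and the other generators have none.

A stabilizer not contained in $\mathbb Z^2$ is generated by a lattice $\Lambda$, of some index $d$, and a map $z\mapsto v-z$. There are $d$ choices of $v$ modulo $\Lambda$, and each contributes $q^d/d$. The orbit is $\mathbb Z^2/\Lambda$, on which $\tau_i$ acts by $z\mapsto v_i-v-z$.

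Let $\Lambda'=\Lambda+2\mathbb Z^2$, and let $j\in\{1,2,4\}$ be its index in $\mathbb Z^2$. Then $\tau_i$ has $j$ fixed points if $v_i-v\in\Lambda'$, and none otherwise. Orbits with $j=4$ therefore do not occur in our count.

Put $R(q)=\sum_\Lambda q^{[\mathbb Z^2:\Lambda]}$. The case $k=1$ of (7) gives $R(q)\sim c^2/h^2$. Two kinds of orbits with fixed points remain.

- If $j=2$, exactly two generators have fixed points, two each. Prescribing this pair determines $\Lambda'$ and allows half of the values of $v$. The generating function for each pair is
$$
A=\tfrac12\big(R(q^2)-R(q^4)\big)\sim\frac{\pi^2}{64h^2}.
$$
- If $j=1$, each generator has one fixed point. Excluding the lattices contained in one of the three lattices of index 2 gives the generating function
$$
B=R(q)-3R(q^2)+2R(q^4)\sim4A.
$$

Orbits without fixed points contribute the factor $Z(q)$. The exponential formula now gives
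$$
\mathbb E_qG=0,\qquad\mathbb E_qG^2=A,\qquad\mathbb E_qG^4=3A^2+\tfrac12B^2\sim11A^2.\qquad∎
$$
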